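\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Combination Theorem\\
       for the Overlay of Many Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Har-Peled's General Combination Theorem. Suppose
that $t$ arrangements of Jordan arcs are overlaid, and that no two arcs have
more than $s$ common points. The theorem says that the faces containing $k$
given points have total complexity
$O\bigl(k\lambda_{s+2}(t)+\frac{\lambda_{s+2}(t)}{t}C\bigr)$, where $C$ is
their total complexity in the separate arrangements and $\lambda_{s+2}$ is
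the Davenport-Schinzel function. We join each point to the vertices of its
face, and group the joining curves greedily into fans that touch $O(t)$
original edges each. A fan lies in a single face of an arrangement of $O(t)$
arcs, and the edge bound for bipartite planar graphs shows that there are at
most $k+2C/t$ fans. The only other ingredient is the classical bound for one
face, whose proof is included. General position is not assumed.
\end{abstract}

\section{Introduction}

Fix an integer $s$, and consider a finite family $\Gamma$ of Jordan arcs in
the plane, no two of which share more than $s$ points. The \emph{arrangement}
$A(\Gamma)$ is the plane graph that these arcs draw. It has a vertex at every
endpoint of an arc and at every point common to two arcs. Deleting the
vertices breaks the arcs into the (relatively open) edges, and deleting the
arcs breaks the plane into the faces. The vertices and edges \emph{of a face}
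are those on its boundary, and their number is its \emph{complexity}.

Now let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_t$, so that $A(\Gamma)$ is the
\emph{overlay} of $A(\Gamma_1),\dots,A(\Gamma_t)$, and fix $k$ \emph{marking
points} off the arcs. In each of these arrangements, the faces that contain
a marking point are called \emph{marked}. Let $C$ be the sum of the
complexities of the marked faces of $A(\Gamma_1),\dots,A(\Gamma_t)$. The
problem is to bound the corresponding sum for the overlay. In both sums a
face is counted once, however many marking points it contains.

For $t=2$, the Combination Lemma of Guibas, Sharir and Sifrony \cite{GSS89}
gives the bound $O(C+k)$; see \cite{EGS90} for lines and segments. Merging
the arrangements in pairs loses a constant factor in each of $\log_2 t$
rounds, and hence a power of $t$ in all. Har-Peled \cite{Har99} avoided this
loss, and proved the bound
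\begin{equation}\label{eq:main}
   O\left(k\,\lambda_{s+2}(t)+\frac{\lambda_{s+2}(t)}{t}\,C\right).
\end{equation}
Here $\lambda_r(n)$ is the largest length of a Davenport-Schinzel sequence of
order $r$ on $n$ symbols, that is, a sequence in which adjacent entries differ
and no two symbols form an alternating subsequence of length $r+2$. For
fixed $r$ it is nearly linear in $n$ \cite{SA95}.

The proof in \cite{Har99} has four stages. It first bounds the length of a
Davenport-Schinzel sequence in terms of its restrictions to parts of the
alphabet. It then settles the case $k=1$, by comparing the order of the edges
along each boundary component of the face with their order in each
$A(\Gamma_i)$. Next, it reduces the general case to $k=1$ by splitting arcs.
Finally, it bounds the number of splits by means of a planar multigraph.

In this paper we replace the four stages by one double count. We divide the
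vertices of the marked faces into groups, called fans, and close a fan once
it touches $3t$ edges of the separate arrangements. For each $i$, the contacts
between the fans and the edges of $A(\Gamma_i)$ form a simple bipartite planar
graph. So $B$ closed fans make at least $3tB$ contacts, while planarity
allows at most $2tB+2C$. Hence $B\le 2C/t$. Since a fan involves only $O(t)$
arcs, it has $O(\lambda_{s+2}(t))$ vertices, and \eqref{eq:main} follows.

Two of the ideas are borrowed. Cutting a boundary into blocks with $O(t)$
symbols is from \cite[Theorem~2.4]{Har99}. Bipartite planar graphs are used
to prove combination lemmas in \cite{EGS90,GSS89} and in
\cite[Lemma~3.3]{Har99}. What we believe to be new is to form the blocks
greedily and to take \emph{the blocks themselves} as nodes of the planar
graphs. This removes the need to split arcs, to compare boundary orders, to
distinguish boundary components, or to treat $k=1$ first.

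In Section~\ref{sec:single} we fix conventions and recall the bound of
\cite{GSS89} for one face of an ordinary arrangement, on which \cite{Har99}
also builds. We reprove it only to keep the paper self-contained, and a
reader who knows it can skip Section~\ref{sec:classical}. In
Section~\ref{sec:many} we prove \eqref{eq:main}.

\section{The Complexity of a Single Face}
\label{sec:single}

This section contains the known facts that we use. Constants in $O(\cdot)$
may depend on $s$.

\subsection{Preliminaries}

An arrangement is a finite plane graph without loops. After a homeomorphism
of the plane we may therefore assume that all arcs are polygonal
\cite[Chapter~10]{Moi77}.

Let $p$ be a point in a face $f$. A \emph{spoke} is a simple polygonal path
from $p$ to a point of $\partial f$, its \emph{tip}, that otherwise stays in
$f$. Any finite set of points of $\partial f$ can be joined to $p$ by spokes
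that share only $p$. To see this, draw the spokes one at a time from the tip
towards $p$, and when a new spoke is about to hit an old one, let it run
alongside the old one instead. Spokes from a common point are always drawn
in this way, so they have a cyclic order around that point.

We use three elementary facts.
\begin{itemize}
\item[(F1)] \emph{A simple bipartite planar graph with $N$ nodes has at most
$2N$ edges.} This is a standard consequence of Euler's formula.

\item[(F2)] \emph{If $k$ faces of an arrangement have $N$ distinct vertices
in all, then their total complexity is at most $6(N+k)$.} Drawing spokes and
applying (F1) shows that there are at most $2(N+k)$ incidences between these
faces and their vertices. Moreover, a face with $v$ vertices and $e$ edges has
$e\le 2v$. Indeed, each other face of its boundary graph has at least two
edges, and no edge bounds two of them, so Euler's formula gives
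$e\le v+e/2$.

\item[(F3)] \emph{For a fixed integer $c$ we have
$\lambda_r(cn)=O(\lambda_r(n))$.} For $n\ge2$, divide the $cn$ symbols into
$3c$ groups of size at most $n/2$. Every adjacent pair of entries survives in
the restriction of the sequence to some two groups. After merging equal
neighbors, such a restriction has length at most $\lambda_r(n)$.
\end{itemize}

\begin{theorem}[Guibas, Sharir and Sifrony \cite{GSS89}]\label{thm:single}
In an arrangement of $n$ Jordan arcs, no two of which share more than $s$
points, every face has $O(\lambda_{s+2}(n))$ vertices.
\end{theorem}

\subsection{The Classical Bound via Spokes}
\label{sec:classical}

The next lemma is the consistency and alternation argument of \cite{GSS89}
(see also \cite{SA95,AD11}), phrased for spokes. A \emph{run} of a list is a
maximal block of equal consecutive entries.

\begin{lemma}\label{lem:runs}
In an arrangement of at most $n$ arcs as above, take spokes from a point $p$,
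none of whose tips is a vertex. Go once around $p$, and list the arc on which
each spoke ends. This list has at most $\lambda_{s+2}(3n)$ runs.
\end{lemma}

\begin{proof}
Fix an arc $\gamma$, and walk around it, forward along one side and back
along the other. The walk meets the spokes that end on $\gamma$ in their
cyclic order around $p$, up to reversal, because contracting $\gamma$ to a
point turns them into parallel edges of a plane graph. So the entries
$\gamma$ of the list fall into at most three successive groups, within each
of which the tips move monotonically along $\gamma$. Give each group its own
symbol. This uses at most $3n$ symbols and does not decrease the number of
runs. It remains to exclude an alternation of length $s+4$.

Two groups of the same arc do not interleave. Suppose then that groups of two
different arcs alternate, with tips $z_1,\dots,z_{s+4}$. Let $I_j$ be the open
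subarc between $z_j$ and $z_{j+2}$. By monotonicity, the subarcs whose indices
have the same parity are pairwise disjoint. For $j\le s+1$, the subarc $I_j$
and the spokes to its ends form a closed Jordan curve. The spokes to
$z_{j+1}$ and $z_{j+3}$ leave $p$ on opposite sides of this curve and never
meet it again. Hence $I_{j+1}$ meets the curve. As each tip lies on only one
arc, it does so at a point $w_j\in I_j\cap I_{j+1}$. If $j<\ell$, then
$I_{\ell+1}$ is disjoint from $I_j$ or from $I_{j+1}$, so $w_j\ne w_\ell$.
The two arcs thus share $s+1$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
At most $2n$ vertices are endpoints of arcs. Draw a spoke to every other
vertex $v$ of the face. Turning clockwise about $v$ from its spoke, let
$a(v)$ be the first arc encountered, and $b(v)$ the first arc different from
$a(v)$. Color the arcs red and blue at random, in the manner of \cite{CS89}.
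For some coloring, at least a quarter of these vertices have $a(v)$ red and
$b(v)$ blue. Keep only these, listed in the order of their spokes.

If the blue arcs are erased, each tip can be slid clockwise off $v$ to a
nearby point of $a(v)$. By Lemma~\ref{lem:runs}, the list of the arcs $a(v)$
has at most $\lambda_{s+2}(3n)$ runs. Erasing the red arcs instead gives the
same bound for the arcs $b(v)$. So the list of pairs $(a(v),b(v))$ has at most
$2\lambda_{s+2}(3n)$ runs, and each of them has length at most $s$. The face
therefore has at most $2n+8s\lambda_{s+2}(3n)$ vertices, and (F3) applies.
\end{proof}

\section{The Complexity of Many Faces in an Overlay}
\label{sec:many}

Write $A=A(\Gamma)$ and $A^i=A(\Gamma_i)$, and say that the edges of $A^i$
have \emph{color} $i$. Let $C_i$ be the total complexity of the marked faces
of $A^i$, so that $C=\sum_i C_i$. Let $\varphi(m)$ be the largest number of
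vertices of a face in an arrangement of at most $m$ arcs of $\Gamma$.

\subsection{Fans}

Let $V$ be the set of vertices of the marked faces of $A$. Every marked face
of $A$ is contained in a marked face of $A^i$. Consequently:
\begin{itemize}
\item[$(*)$] A vertex or edge of $A^i$ that contains a point of $V$ lies on
the boundary of a marked face of $A^i$.
\end{itemize}
Call a point of $V$ \emph{old} if it is a vertex of some $A^i$, and
\emph{new} otherwise. By $(*)$, at most $C$ vertices are old.

Choose one marking point in each marked face of $A$ as its \emph{center}.
Join every new vertex, by a single spoke, to the center of a marked face of
which it is a vertex. A set of spokes \emph{touches} an edge of $A^i$ if one
of its tips lies on that edge.

Go once around each center, collecting consecutive spokes into a \emph{fan}.
As soon as the fan touches at least $3t$ edges, of all colors together,
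declare it \emph{full} and start the next one. At most one fan at each center
is not full. A tip lies on at most one edge of each color, so every fan
touches fewer than $4t$ edges.

\begin{lemma}\label{lem:size}
A fan has at most $\varphi(4t)$ spokes.
\end{lemma}

\begin{proof}
Let $\Gamma'$ consist of the arcs containing the edges that the fan touches,
so that $|\Gamma'|\le 4t$. A tip $v$ of the fan is a new vertex. It is
therefore not an endpoint of an arc, and so it lies on two different arcs.
As $v$ is not a vertex of any $A^i$, each of the two arcs contains a colored
edge through $v$, and thus belongs to $\Gamma'$. Hence $v$ is a vertex of
$A(\Gamma')$. Its spoke shows that it is a vertex of the face of $A(\Gamma')$
containing the center of the fan. Different spokes have different tips, and
the bound follows.
\end{proof}

\begin{lemma}\label{lem:number}
There are at most $2C/t$ full fans.
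\end{lemma}

\begin{proof}
Let $B$ be the number of full fans. For each color $i$, let $G_i$ be the
simple bipartite graph that joins every full fan to the edges of color $i$
that it touches. By $(*)$, it has at most $B+C_i$ nodes.

The graph $G_i$ is planar. To draw it, cut off the spokes at a small circle
around each center. A fan consists of consecutive spokes, so the fans now
start on pairwise disjoint arcs of these circles. The edges of color $i$ are
also pairwise disjoint. Contract each of the circular arcs to a point, and do
the same with a closed subarc of each touched edge of color $i$ that contains
all the tips on that edge. The spokes then contain a drawing of $G_i$ without
crossings.

Every full fan has degree at least $3t$ in $G_1,\dots,G_t$ together. By (F1),
\[
   3tB\;\le\;\sum_{i=1}^t |E(G_i)|\;\le\;\sum_{i=1}^t 2(B+C_i)\;=\;2tB+2C,
\]
and so $B\le 2C/t$.
\end{proof}

\subsection{The Combination Theorem}

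\begin{theorem}[General Combination Theorem {\cite[Theorem~3.4]{Har99}}]
\label{thm:main}
Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_t$ be a finite family of Jordan arcs,
no two of which share more than $s$ points, and fix $k$ marking points off
the arcs. If the marked faces of $A(\Gamma_1),\dots,A(\Gamma_t)$ have total
complexity $C$, then the marked faces of $A(\Gamma)$ have total complexity
\[
   O\left(k\,\lambda_{s+2}(t)+\frac{\lambda_{s+2}(t)}{t}\,C\right).
\]
\end{theorem}

\begin{proof}
There are at most $C$ old vertices, and each new vertex is the tip of a spoke
in some fan. At most $k$ fans are not full. Lemmas~\ref{lem:size}
and~\ref{lem:number} therefore give
\begin{equation}\label{eq:explicit}
   |V|\;\le\;C+\left(k+\frac{2C}{t}\right)\varphi(4t).
\end{equation}
By Theorem~\ref{thm:single} and (F3), $\varphi(4t)=O(\lambda_{s+2}(t))$. By
(F2), the total complexity is at most $6(|V|+k)$. Since
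$\lambda_{s+2}(t)\ge t$, this is within the stated bound.
\end{proof}

The upper bound of the Single Face Combination Theorem
\cite[Theorem~2.1]{Har99}, a step in the original proof, is now a special
case.

\begin{corollary}
If $k=1$ and no $\Gamma_i$ is empty, then the marked face of the overlay has
complexity $O\bigl(\frac{\lambda_{s+2}(t)}{t}C\bigr)$.
\end{corollary}

\begin{proof}
Each $C_i$ is positive, so $C\ge t$, and the second term in
Theorem~\ref{thm:main} dominates the first.
\end{proof}

\begin{remark}
The proof of \eqref{eq:explicit} uses only planarity, and not the value of
$s$. Any better bound for a single face thus carries over to overlays. For
example, if $\varphi(m)=O(m)$, then the marked faces of the overlay have
total complexity $O(C+kt)$.
\end{remark}

\end{document}
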